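\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Uniform transition asymptotics]{Uniform transition asymptotics for the Airy and Bessel kernel determinants and their eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the large interval asymptotics of $\det(I-\gamma K)$ for the Airy and Bessel kernels, with all constant factors, uniformly for $0\le\gamma\le1$. This includes the oscillatory region between fixed $\gamma<1$ and the Stokes region near $\gamma=1$, where the answer is a Jacobi theta function with an explicit amplitude. We also obtain every eigenvalue $\lambda_i$ of $K$, as well as $1-\lambda_i$, with a relative error that tends to zero uniformly in $i\ge 0$. The sine kernel follows as a corollary. The proofs express $\lambda_i^{-1}-1$ exactly as a Stokes multiplier of the commuting differential operator.
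\end{abstract}
\maketitle

\section{Introduction and statement of results}

Near a soft or a hard spectral edge, the eigenvalues of unitarily invariant random matrices are governed by the kernels
\begin{align*}
K_{\Ai}(\lambda,\mu)&=\int_0^\infty \Ai(\lambda+w)\Ai(\mu+w)\,\d w, & J_{\Ai}&=(s,\infty),\\
K^{(a)}_{\rm Bess}(\lambda,\mu)&=\frac14\int_0^1J_a(\sqrt{\lambda w})J_a(\sqrt{\mu w})\,\d w, & J_{\rm Bess}&=(0,s),\quad a>-1,
\end{align*}
see \cite{TW,TW2}. Let $K$ be either operator on $L^2(J)$, with eigenvalues $1>\lambda_0>\lambda_1>\dots>0$, and put
\[
D(J;\gamma)=\det(I-\gamma K)=\prod_{i\ge0}(1-\gamma\lambda_i),\qquad v=-\ln(1-\gamma).
\]
For $\gamma\in[0,1]$ this is the probability that $J$ is empty once every particle has been deleted independently with probability $1-\gamma$. We treat both kernels together. We set $a=0$ for the Airy kernel and use the following notation.
\[
\renewcommand{\arraystretch}{1.4}
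\begin{array}{l|ccccccc}
 & t&\varrho&d&\varkappa_*&\omega&\beta&\Gamma_a(z)\\\hline
\text{Airy}&(-s)^{3/2}&\frac14&1&\frac23\sqrt2&2^{7/2}&-\frac1{24}&\frac1{\sqrt{2\pi}}\Gamma(z+\frac12)\\
\text{Bessel}&s^{1/2}&\frac12&2&2&4&\frac{a^2}4-\frac1{12}&\frac1{2\pi}\Gamma(z+\frac{1+a}2)\Gamma(z+\frac{1-a}2)
\end{array}
\]
The large parameter is $t$, and $a$ is fixed. For $\gamma=1$ it is known \cite{DIK,DKV} that
\begin{equation}\label{gap}
\begin{split}
D(J_{\Ai};1)&=2^{1/24}\e^{\zeta'(-1)}|s|^{-1/8}\e^{s^3/12}\big(1+\O(t^{-1})\big),\\
D(J_{\rm Bess};1)&=(2\pi)^{-a/2}G(1+a)\,s^{-a^2/4}\e^{-s/4+a\sqrt s}\big(1+\O(t^{-1})\big),
\end{split}
\end{equation}
where $G$ is the Barnes function. Bothner described how \eqref{gap} first changes as $\gamma$ moves away from $1$. Let
\[
\nu_i=i+\frac{1+a}2,\qquad \Lambda_i=\Gamma_a(\nu_i)\,(\omega t)^{-d\nu_i}\,\e^{\varkappa_*t}.
\]

\begin{theo}[\cite{B1}]\label{old}
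Fix $\chi\in\mathbb R$ and let $p$ be the least nonnegative integer exceeding $\chi+\frac12$. As $t\to\infty$, uniformly for $v\ge\varkappa_*t-(d\chi+a)\ln t$,
\[
D(J;\gamma)=D(J;1)\prod_{i=0}^{p-1}\big(1+\Lambda_i\e^{-v}\big)\,\big(1+o(1)\big).
\]
Moreover $1-\lambda_i=\Lambda_i^{-1}(1+o(1))$ for each fixed $i$.
\end{theo}

The error obtained in \cite{B1} for the determinant is at best $\O(t^{-1/2})$ for the Airy kernel and $\O(t^{-1}\ln t)$ for the Bessel kernel. At the other end, Bothner and Buckingham \cite{BB} expanded $D(J_{\Ai};\gamma)$ for $0\le v<t^{1/3-\epsilon}$, and \cite{BIP} treats the Bessel kernel for fixed $v$. This leaves out essentially all of the region $0<v/t<\varkappa_*$. The associated Painlev\'e II transcendent is known to oscillate there \cite{B2}. The problem for the determinant is posed in \cite{BB}, and we know of no earlier solution for either kernel. Here we cover all values of $v\ge0$ and all indices $i\ge0$.

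\subsection{Results for the Airy and Bessel kernel}
Define
\[
F(x)={}_2F_1(\varrho,1-\varrho;1;x),\qquad m(x)=\pi\varrho\int_0^xF(y)\,\d y,\qquad n(x)=\frac{m(1-x)}{2\pi\sin\pi\varrho}.
\]
For $x<0$, $n(x)$ denotes the real part of $n(x+\im0)$. On $(-\infty,1]$ the function $m$ increases from $-\infty$ to $\varkappa_*$, and $n$ decreases from $+\infty$ to $0$. We write $n_*=n(0)$, which equals $\frac2{3\pi}$, resp. $\frac1\pi$, and
\[
q=\exp\Big[2\pi^2\frac{n'(x)}{m'(x)}\Big],\qquad \theta(z;q)=\sum_{k\in\mathbb Z}q^{k^2}\e^{2\pi\im kz},\qquad
\mathcal G(b)=|b|^{b^2}\e^{-\frac32b^2}\big|G(1+\im b)\big|^2 .
\]
Our first result covers the region below the Stokes curves of Theorem \ref{old}.

\begin{theo}\label{main}
Fix $X>0$ and write $v=t\,m(x)$. As $t\to\infty$, uniformly for $-X\le x\le1-t^{-1}\ln^2t$,
\begin{multline}\label{mainf}
D(J;\gamma)=\exp\Big[-\frac{\varrho\,t^2x}{4(1-\varrho)}-\frac v2\big(t\,n(x)-a\big)\Big]\,\mathcal G\Big(\frac v{2\pi}\Big)
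\Big(\frac{m(x)}{\pi\varrho x}\Big)^{\frac16}\frac{(1-x)^{\beta-\frac d{24}}}{\sqrt{F(x)}}\\
\times\theta\Big(t\,n(x)-\frac a2;q\Big)\Big(1+\O\Big(\frac{F(x)}{t(1-x)}\Big)\Big).
\end{multline}
\end{theo}

Here $F(x)\asymp\ln\frac2{1-x}$ on $[0,1)$. The error is $\O(t^{-1})$ for $0\le v\le(\varkappa_*-\delta)t$, and it is $o(1)$ in the whole stated range. Negative $x$ corresponds to $\gamma<0$.

For $z=n(x)$ with $0<x<1$ put
\begin{equation}\label{hdef}
h_0(z)=m(x)-dz(\ln z-1),\qquad h_1(z)=-\frac1{n'(x)}\Big(\frac1{12x}+\frac\beta{1-x}\Big)-\frac\beta z .
\end{equation}
Both functions turn out to be analytic at $z=0$. For $\nu_i<n_*t$ set
\[
\widehat\mu_i=\ln\Gamma_a(\nu_i)-d\nu_i\ln t+t\,h_0(\nu_i/t)+t^{-1}h_1(\nu_i/t).
\]

\begin{theo}\label{product}
Fix $0<\delta<\varkappa_*$ and define $x_\delta$ by $m(x_\delta)=\delta/2$. As $t\to\infty$, uniformly for $\delta t\le v\le+\infty$,
\[
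D(J;\gamma)=D(J;1)\prod_{i:\ \nu_i\le t\,n(x_\delta)}\big(1+\e^{\widehat\mu_i-v}\big)\,\big(1+\O(t^{-1})\big).
\]
\end{theo}

Theorems \ref{main} and \ref{product}, with \eqref{gap}, give $D(J;\gamma)$ with relative error $\O(t^{-1})$ for all $\gamma\in[0,1]$. Near the Stokes region the factors simplify to those of Theorem \ref{old}, whose number may now grow with $t$.

\begin{cor}\label{stokes}
Uniformly for integers $0\le p\le t^{1/3}$ and $v\ge\ln\Lambda_p$,
\[
D(J;\gamma)=D(J;1)\prod_{i=0}^{p-1}\big(1+\Lambda_i\e^{-v}\big)\,\Big(1+\O\big(p^3t^{-1}+\Lambda_p\e^{-v}\big)\Big).
\]
In particular the error in the determinant formula of Theorem \ref{old} is $\O(t^{-1})$.
\end{cor}

\begin{rem}
The two closed formulas already cover all $v\ge0$. Take $p=\lfloor t^{1/4}\rfloor$, and use Corollary \ref{stokes} for $v\ge\ln(t\Lambda_p)$ and \eqref{mainf} otherwise. The error is then $\O(t^{-1/4}\ln t)$.
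\end{rem}

We turn to the eigenvalues. For real $\mu$ let $\vartheta(\mu)=\Im\ln\Gamma(\frac12+\frac{\im\mu}{2\pi})$ and
\[
\mathcal R(\mu)=\frac{\vartheta(\mu)}\pi-\frac\mu{2\pi^2}\Big(\ln\frac{|\mu|}{2\pi}-1\Big),\qquad \mu_i=\ln\frac{\lambda_i}{1-\lambda_i}.
\]

\begin{theo}\label{eig}
Fix $0<\delta<n_*$. As $t\to\infty$, the following hold uniformly in $i$.
\begin{enumerate}
\item If $\nu_i\le(n_*-\delta)t$, then $\mu_i=\widehat\mu_i+\O(t^{-2})$.
\item If $\nu_i\ge\delta t$, then $\mu_i=t\,m(y_i)+\O(t^{-1})$, where $y_i<1$ is the unique solution of
\[
t\,n(y)+\mathcal R\big(t\,m(y)\big)=\nu_i .
\]
\end{enumerate}
\end{theo}

Thus both $\lambda_i$ and $1-\lambda_i$ are determined with relative error $\O(t^{-1})$ for every $i\ge0$.

\subsection{The sine kernel}
The odd and even parts of the kernel $\frac{\sin(\lambda-\mu)}{\pi(\lambda-\mu)}$ on $J_{\sin}=(-t,t)$ are unitarily equivalent to the Bessel operators with $a=\frac12$ and $a=-\frac12$. We multiply the two instances of \eqref{mainf} and use the classical identities $\theta(z-\frac14;q)\theta(z+\frac14;q)=\theta(\frac12;q^2)\theta(2z;q^2)$ and $\theta(\frac12;q^2)=F(x)^{1/2}(1-x)^{1/8}$. This gives \eqref{sine} below. The two spectra interlace, because the function $\mathcal M$ in \eqref{count} depends only on $a^2$.

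\begin{cor}
With $\varrho=\frac12$, and with the range and the relative error of Theorem \ref{main},
\begin{equation}\label{sine}
D(J_{\sin};\gamma)\sim\e^{-\frac12t^2x-tv\,n(x)}\,\mathcal G\Big(\frac v{2\pi}\Big)^2\Big(\frac{2m(x)}{\pi x}\Big)^{\frac13}\frac{\theta(2t\,n(x);q^2)}{(1-x)^{1/12}\sqrt{F(x)}} .
\end{equation}
Theorem \ref{eig} holds for the sine kernel with the data of $a=\frac12$ and with $\nu_i$ replaced by $\frac14(2i+1)$.
\end{cor}

The theta function in \eqref{sine} was predicted by Dyson. Bothner, Deift, Its and Krasovsky \cite{BDIK1,BDIK2} established it for $0<v\le(2-\delta)t$, and their review \cite{BDIK3} states the extension to the Stokes region. Their amplitude is a more involved expression in theta functions, which \eqref{sine} puts in closed form.

For the sine kernel eigenvalues, fixed $i$ is due to Fuchs \cite{Fu}, and Slepian \cite{S2} gave formal expansions in several regimes. Landau and Widom \cite{LW} treated $\lambda_i$ bounded away from $0$ and $1$. For larger indices, \cite{BK} determines $\ln\lambda_i$ up to $\O(\ln i)$. For smaller indices, \cite{Ku} determines $\ln(1-\lambda_i)$ up to a constant factor. The counting function in between, and the determinant for $-c\ln t\le v\le0$, are studied in \cite{Az}.

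\subsection{The Jost function of the commuting operator}
We do not use a matrix Riemann--Hilbert problem. We return instead to the commuting differential operators of \cite{S1,TW,TW2}, and study them \emph{outside} the interval on which $K$ acts. One entire function $B$ of the spectral parameter then carries all the information. Its phase locates the spectrum of the differential operator, and its modulus there is $\lambda_i^{-1/2}$.

The exterior spectral problem for the prolate operator was introduced by Connes and Moscovici \cite{CM}, and its form on the imaginary axis appears in \cite{RRT}. Functional relations between Stokes multipliers go back to Sibuya \cite{Si}. The construction in Proposition \ref{wkb} is Olver's \cite[Ch.~12]{Ol}, and a formal all-orders WKB analysis of the spheroidal equation is in \cite{Me}. We need no local models at coalescing turning points, since the gamma functions are forced by exact identities and analyticity. The method relies on a commuting operator, so it says nothing about the Painlev\'e type kernels discussed in \cite{B1}.

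\subsection{Outline of paper}
Section \ref{s2} contains the exact identities for $B$, and Section \ref{s3} its asymptotics. Theorems \ref{eig} and \ref{product} and Corollary \ref{stokes} are proved in Section \ref{s4}. Theorem \ref{main} is proved in Section \ref{s5}. Implied constants may depend on $a$, $\delta$ and $X$. The letter $\epsilon$ denotes small positive constants independent of $t$.

\section{Analysis of the commuting operator -- part 1}\label{s2}

\subsection{Preliminary transformations}
The substitutions $\lambda=\frac s2(1+u)$, resp. $\lambda=su^2$, show that $K$ is unitarily equivalent to $A^2$ on $L^2(\mathcal I)$, where $\mathcal I$ and the kernel of $A$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
&\mathcal I&A(u,w)&P(u)&r(u)&\varphi(u)\\\hline
\text{Airy}&(-\infty,1)&\frac{|s|}2\Ai\big(-\frac{|s|}2(u+w)\big)&8(u-1)&0&\frac23\big(\frac{1+u}2\big)^{3/2}\\
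\text{Bessel}&(0,1)&t\sqrt{uw}\,J_a(tuw)&u^2-1&(a^2-\frac14)u^{-2}&u
\end{array}
\]
Let $\mathcal Lf=(Pf')'+(t^2(u^2-1)+r)f$. The Airy and Bessel equations give $\mathcal L_uA=\mathcal L_wA$. We write $\mathcal Lf=-t^2xf$ as
\begin{equation}\label{ode}
(Pf')'+(t^2Q+r)f=0,\qquad Q=u^2-1+x .
\end{equation}
The Wronskian $[f,g]=P(fg'-f'g)$ of two solutions is constant. We use the following standard solutions \cite{Ol,Si}, all entire in $x$.
\begin{itemize}
\item $\phi$ is analytic at $u=1$, with $\phi(1)=1$.
\item $\psi_\pm\sim(P\varphi')^{-1/2}\e^{\pm\im t\varphi}$ as $u\to\infty$, and these relations may be differentiated. They hold for $-\frac{2\pi}3<\pm\arg u<\frac{4\pi}3$ in the Airy case and for $-\pi<\pm\arg u<2\pi$ in the Bessel case. On $(1,\infty)$ we have $[\psi_-,\psi_+]=2\im t$.
\item In the Airy case, $f_0\sim|P\varphi'|^{-1/2}\e^{-t|\varphi|}$ as $u\to-\infty$. In the Bessel case, $f_a=u^{a+1/2}(1+\O(u^2))/\Gamma(1+a)$ is the Frobenius solution at $0$. It is $u^{a+1/2}$ times an even analytic function, and it is entire in $a$ as well.
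\end{itemize}
Let $W=[\phi,f_a]$. For $a>-1$, the operator $\mathcal L$ with the boundary behavior of $\phi$ and $f_a$ is a self-adjoint Sturm--Liouville operator on $\mathcal I$ with simple discrete spectrum \cite{S1,TW,TW2}. So the zeros of $W$ are real numbers $x_0>x_1>\dots\to-\infty$, and the functions $\phi(\cdot\,;x_i)$ form an orthogonal basis of $L^2(\mathcal I)$.

\subsection{The Jost function}
Write $B^*(x)=\overline{B(\bar x)}$. Define entire functions $B$ and $C$ by
\begin{equation}\label{jost}
\phi=\kappa\big(\e^{\frac{\im\pi}4}B\,\psi_-+\e^{-\frac{\im\pi}4}B^*\psi_+\big)\ \text{ on }(1,\infty),\qquad \kappa=\sqrt{\frac{P'(1)}{4\pi t}},\qquad C=BB^*-1 .
\end{equation}
They depend on $a$ only through $a^2$. Multiply \eqref{ode} by $\bar\phi$, integrate over $(1,\infty)$ and take imaginary parts. This gives
\begin{equation}\label{HB}
|B(x)|^2-|B(\bar x)|^2=\frac{4\pi t^2}{P'(1)}\,\Im x\int_1^\infty|\phi|^2\,\d u .
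\end{equation}
Also $B\ne0$ on $\mathbb R$, because $\phi\not\equiv0$. Hence $B$ has no zeros for $\Im x\ge0$. Letting $\Im x\downarrow0$ in \eqref{HB} shows that $\frac{\d}{\d x}\arg B<0$ on $\mathbb R$.

\begin{lem}\label{modulus}
The eigenvalues of $K$ are the numbers $1/(1+C(x_i))$, $i\ge0$.
\end{lem}

\begin{proof}
Let $x=x_i$. Since $\mathcal L_uA=\mathcal L_wA$ and the boundary terms vanish, $A\phi$ solves \eqref{ode}. It is analytic at $u=1$, so $A\phi=\tau_i\phi$ for a real $\tau_i$, and this identity continues to $u>1$. By completeness, the $\tau_i^2$ are the eigenvalues of $K$.

Let $u\to+\infty$ and integrate by parts twice in $A\phi$. In the Airy case we use
\[
\int_{-\infty}^{-z}\Ai=-\pi^{-1/2}z^{-3/4}\sin\big(\tfrac23z^{3/2}-\tfrac\pi4\big)+\O(z^{-9/4}),
\]
and the next primitive is $\O(z^{-5/4})$. In the Bessel case we use $(z^{a+1}J_{a+1})'=z^{a+1}J_a$. In both cases the leading term comes from the endpoint $w=1$:
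\[
\tau_i\phi(u)=2\kappa(P\varphi')^{-1/2}\Big(\sin\big(t\varphi-\tfrac\pi4-\tfrac{\pi a}2\big)+o(1)\Big).
\]
Comparison with \eqref{jost} gives $\tau_i^2|B(x_i)|^2=1$.
\end{proof}

\subsection{Factorization identities}
From now on, $\psi_+$ is continued to $\mathcal I$ through the upper half-plane and $\psi_-$ through the lower one. In the Bessel case we allow all real $a$ in this subsection, and put $C_a=[f_a,\psi_+]$. The symbol $\doteq$ means equality up to a nonzero factor independent of $x$.

\begin{lem}\label{fact}
On $\mathcal I$ we have $[\psi_-,\psi_+]=-2\im tC$. Moreover,
\begin{align*}
\text{Airy:}&\qquad B+B^*\doteq C\,W,\\
\text{Bessel:}&\qquad \e^{-\frac{\im\pi a}2}B+\e^{\frac{\im\pi a}2}B^*\doteq C_{-a}W,\qquad C\doteq C_aC_{-a}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{jost}, on $(1,\infty)$,
\begin{equation}\label{wr}
[\phi,\psi_+]=2\im t\kappa\,\e^{\frac{\im\pi}4}B,\qquad[\phi,\psi_-]=-2\im t\kappa\,\e^{-\frac{\im\pi}4}B^*.
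\end{equation}
These formulas persist on $\mathcal I$, as $\phi$ is analytic at $1$. Near $u=1$ we have $\psi_-=b\,\phi\ln(u-1)+\text{analytic}$, with $b=[\phi,\psi_-]/P'(1)$. The lower continuation of $\psi_-$ therefore differs from the upper one by $-2\pi\im b\phi$. So on $\mathcal I$,
\[
[\psi_-,\psi_+]=2\im t-2\pi\im b\,[\phi,\psi_+]=2\im t(1-BB^*).
\]

In the Airy case, $\psi_\pm\sim\e^{\mp3\pi\im/4}|P\varphi'|^{-1/2}\e^{t|\varphi|}$ as $u\to-\infty$. The leading terms cancel in $\e^{-\im\pi/4}\psi_+-\e^{\im\pi/4}\psi_-$, so this solution equals $c(x)f_0$. Since $[f_0,\psi_+]$ is a nonzero constant, the Wronskian with $\psi_+$ gives $c\doteq C$. By \eqref{wr}, the Wronskian with $\phi$ gives $B+B^*\doteq cW$.

In the Bessel case, first let $a\notin\mathbb Z$. We have $[f_a,f_{-a}]=\frac2\pi\sin\pi a$ and $\psi_-(u)=-\psi_+(\e^{\im\pi}u)$. Therefore
\[
\psi_+=\frac{\pi(C_af_{-a}-C_{-a}f_a)}{2\sin\pi a},\qquad
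\psi_-=\frac{-\im\pi(\e^{-\im\pi a}C_af_{-a}-\e^{\im\pi a}C_{-a}f_a)}{2\sin\pi a}.
\]
It follows that $[\psi_-,\psi_+]=-\pi C_aC_{-a}$ and $\e^{-\im\pi a}\psi_+-\im\psi_-=\im\pi C_{-a}f_a$. Both identities extend to integer $a$ by continuity. The Wronskian of the second one with $\phi$ completes the proof.
\end{proof}

\begin{lem}\label{sep}
In the Airy case, the real zeros of $W$ satisfy $x<1$ and those of $C$ satisfy $x>1$. In the Bessel case with $a=\frac12$, the same holds for $W$ and $C_{-1/2}$.
\end{lem}

\begin{proof}
In both cases $r=0$. If $W(x)=0$, then
\[
\int_{\mathcal I}\big(|P|\,|\phi'|^2+t^2(u^2-1+x)|\phi|^2\big)\,\d u=0,
\]
so $x<1$. If $C(x)=0$ in the Airy case, then $\psi_+$ is proportional to $\psi_-$ on $\mathcal I$, so it decays at both ends of the imaginary axis. If $C_{-1/2}(x)=0$, then $\psi_+$ decays along the positive imaginary axis and $\psi_+'(0)=0$. With $f(y)=\psi_+(\im y)$, integration over $\mathbb R$, resp. $(0,\infty)$, gives
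\[
\int\big(P(\im y)|f'|^2+t^2(x-1-y^2)|f|^2\big)\,\d y=0 .
\]
Since $\Re P(\im y)<0$, we get $x>1$.
\end{proof}

\section{Analysis of the commuting operator -- part 2}\label{s3}

We first record some classical properties of $F$, see \cite[Ch.~15]{NIST}. Both $m$ and $n$ solve $x(1-x)y''=\varrho(1-\varrho)y$, and
\begin{equation}\label{leg}
m'n-mn'=\frac\varrho{2(1-\varrho)}.
\end{equation}
With $q_0=\frac1{64}$, resp. $\frac1{16}$, as $x\to0$,
\begin{equation}\label{logs}
n-\frac m{2\pi^2}\ln x\ \text{ is analytic},\qquad F(1-x)=-\frac{\sin\pi\varrho}\pi\ln(q_0x)+\O(x\ln x).
\end{equation}
In particular $q/|x|$ is real analytic on $(-\infty,1)$, with value $q_0$ at $0$. Euler's integral shows that $m'>0>n'$ on $(-\infty,1)$. We have $F(z)=\O(|z|^{-1/4})$ at infinity, and $n(x)\to-\infty$ as $x\to+\infty$. Finally,
\begin{equation}\label{infty}
m'(x)\asymp|x|^{-\varrho}\ln^{d-1}|x|,\qquad -n'(x)\asymp|x|^{-\varrho},\qquad x\to-\infty .
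\end{equation}

Below, $f\sim\sum_kg_kt^{-k}$ denotes a complete and uniform asymptotic expansion in integer powers of $t$, with holomorphic coefficients. After shrinking the domain, such expansions may be composed, and inverted when the leading coefficient is univalent.

\subsection{Asymptotics of the Jost function}
Let $n_\pm$ be the continuations of $n$ from $\pm\Im x>0$. Define $\mathcal D=\alpha(x)\partial_x^2+\alpha_1\partial_x$, where
\[
\alpha=\tfrac83-4x,\ \ \alpha_1=-1\quad\text{(Airy)},\qquad
\alpha=\tfrac23+(2a^2-\tfrac43)x,\ \ \alpha_1=a^2-\tfrac{11}{12}\quad\text{(Bessel)}.
\]
In both cases
\begin{equation}\label{alpha}
\frac{\varrho^2\alpha(x)}{2x(1-x)}=\frac1{12x}+\frac\beta{1-x}.
\end{equation}

\begin{prop}\label{wkb}
Fix $\delta>0$. The following hold uniformly for bounded real $a$.
\begin{enumerate}
\item For $\Im x\ge0$ and $|x|\ge\delta$, we have $B(x)=\e^{\im\pi tn_+(x)}\big(1+\O(t^{-1}|x|^{-1/4})\big)$.
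\item Every compact subset of $\{\Im x\ge0\}\setminus\{0\}$ has a complex neighborhood on which
\[
\frac{\ln B}{\im\pi}\sim t\,n_++t^{-1}\mathcal Dn_++\sum_{k\ge2}b_kt^{-k}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The path.} Put $y=u-1$ and work on the ray $\arg y=\pi/4$. For $\Im x\ge0$ the angle between $x$ and $y^2+2y$ is at most $3\pi/4$. Hence $|Q|\asymp|x|+|y|+|y|^2$. The quotient $Q/P$ equals $\frac18(y+2+\frac xy)$, resp. $1+\frac x{y(y+2)}$. Its argument lies in $(-\frac\pi2,\frac{3\pi}4]$, also in the limits $y\to0$ and $y\to\infty$. Thus
\[
\xi=\int_1^u\sqrt{Q/P}\,\d u
\]
satisfies $0<\arg\d\xi<2\pi/3$ along the ray. By compactness this persists, along with $Q\neq0$, on a neighborhood as in (2). So $\Im\xi$ increases along the path, and $|\xi|$ is comparable to arc length.

Let $g=(PQ)^{1/4}$ and $\phi=\sqrt{P'(1)/2}\,w/g$. Then $w/\xi^{1/2}\to1$ as $\xi\to0$, and
\[
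\mathcal Hw:=w_{\xi\xi}+\Big(t^2+\frac1{4\xi^2}-\Psi\Big)w=0,\qquad \Psi=\frac1{4\xi^2}+\frac{g_{\xi\xi}}g-\frac rQ .
\]
On a fixed disc $|y|\le\epsilon$, the function $\xi^2/x$ is a conformal coordinate, uniformly for $|x|\ge\delta$. There $g/\xi^{1/2}$ is analytic and zero-free. So $\Psi$ is analytic in $\xi^2$ and is $\O(|x|^{-1})$ on this disc. For $|y|\ge\epsilon$ on the ray we have $|\xi|\gtrsim|x|^{1/2}$ and
\[
\Big|\Psi-\frac1{4\xi^2}\Big|\,|\d\xi|\lesssim\Big|\frac PQ\Big|^{1/2}\frac{|\d y|}{|y|^2}\lesssim|x|^{-1/4}\frac{|\d y|}{|y|^{3/2}}.
\]
Consequently $\int|\Psi\,\d\xi|\lesssim|x|^{-1/4}$. For bounded $x$ we have $\Psi=\O(\xi^{-2})$ in a sector around the end of the path. Cauchy's estimates then give $\Psi^{(j)}=\O(\xi^{-2-j})$.

\emph{The expansion.} Let $w_j=\xi^{1/2}J_j(t\xi)$ for $j=0,1$. Define $A_0=1$, $A_k(0)=0$ for $k\ge1$, and
\[
2A_{k+1}'=\begin{cases}-A_k''-A_k'/\xi+\Psi A_k,&k\text{ even},\\ A_k''-A_k'/\xi+A_k/\xi^2-\Psi A_k,&k\text{ odd}.\end{cases}
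\]
By induction, $A_k$ is analytic at $0$ and has the parity of $k$. For bounded $x$, also $A_k^{(j)}=\O(\xi^{-1-j})$ at infinity for $j\ge1$. We have $w_0'=\frac{w_0}{2\xi}-tw_1$ and $w_1'=tw_0-\frac{w_1}{2\xi}$. Therefore the sum $w^{(l)}=\sum_{k\le l}t^{-k}A_kw_{k\bmod2}$ satisfies
\[
\mathcal Hw^{(l)}=\pm2t^{-l}A_{l+1}'w_{l\bmod2}.
\]
We solve the Volterra equation
\[
\Delta(\xi)=\int_0^\xi\mathcal K(\xi,\eta)\big(\Psi\Delta-\mathcal Hw^{(l)}\big)(\eta)\,\d\eta,
\]
\[
\mathcal K(\xi,\eta)=\frac{\pi\sqrt{\xi\eta}}{2\im}\Big(J_0(t\eta)H_0^{(1)}(t\xi)-J_0(t\xi)H^{(1)}_0(t\eta)\Big).
\]
On the path, $|w_j|\lesssim t^{-1/2}\e^{t\Im\xi}$ and $|\mathcal K|\lesssim t^{-1}\e^{t\Im(\xi-\eta)}$. Iteration gives
\[
|\Delta|\lesssim t^{-l-3/2}\,\e^{t\Im\xi}\int_0^\xi|A_{l+1}'\,\d\eta|.
\]
In particular $\Delta=o(\xi^{1/2})$ at $0$, so $w=w^{(l)}+\Delta$.

Now let $u\to\infty$ on the ray. Then $\psi_+$ is negligible in \eqref{jost}. Moreover $g^2\sim P\varphi'$, $w_0\sim(2\pi t)^{-1/2}\e^{\im\pi/4-\im t\xi}$ and $w_1\sim\im w_0$. We claim that $\xi-\varphi\to-\pi n_+(x)$. At $x=1$ the limit is $0$, by direct integration. Its $x$-derivative is $\frac12\mathcal J_1$, where $\mathcal J_k=\int_1^\infty P^{-1/2}Q^{-k/2}\d u$. Expanding in powers of $1-x$ gives
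\[
\mathcal J_1=\frac{\pi\varrho}{\sin\pi\varrho}F(1-x)=-2\pi n',\qquad\text{and hence}\qquad\mathcal J_3=4\pi n''.
\]
The claim follows by analytic continuation. We obtain
\[
B=\e^{\im\pi tn_+}\Big(1+\sum_{k=1}^l\im^{\,k\bmod2}A_k(\infty)\,t^{-k}+\O\Big(t^{-l-1}\int|A'_{l+1}\,\d\xi|\Big)\Big).
\]
Since $A_1'=\Psi/2$, the case $l=0$ is (1). For (2) it remains to show that $\int\Psi\,\d\xi=2\pi\mathcal Dn$, and it suffices to do so for $x>0$.

\emph{The first correction.} The form $\Psi\,\d\xi$ changes sign when $u$ encircles $1$. Its integral is therefore half of a loop integral around $(1,\infty)$, in which the exact differentials below contribute nothing. Using $g_{\xi\xi}/g=(g_\xi/g)_\xi+(g_\xi/g)^2$ and integrating by parts,
\[
\int\Psi\,\d\xi=\frac12\oint\Big(\frac P{16}\Big(\frac{P'}P+\frac{Q'}Q\Big)^2-r\Big)\frac{\d u}{\sqrt{PQ}}
=\int_1^\infty\Big(\frac{P''}8-r+\frac{P'Q'+P}{12Q}\Big)\frac{\d u}{\sqrt{PQ}}.
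\]
In the Airy case $P'Q'+P=24y+16$. Integrating the derivative of $\sqrt{P/Q}$ gives $\int yP^{-1/2}Q^{-3/2}\d u=\frac12\mathcal J_1-x\mathcal J_3$. The total is $\mathcal J_1+(\frac43-2x)\mathcal J_3$.

In the Bessel case $P'Q'+P=5Q+4-5x$. Integrating the derivative of $u^{-1}\sqrt{P/Q}$ gives $\int u^{-2}(PQ)^{-1/2}\d u=\mathcal J_1-x\mathcal J_3$. The total is $(\frac{11}{12}-a^2)\mathcal J_1+(\frac13+(a^2-\frac23)x)\mathcal J_3$.

Both totals equal $2\pi\mathcal Dn$.
\end{proof}

By \eqref{HB} and the maximum principle, part (1) gives
\begin{equation}\label{crude}
\ln|B(x)|\lesssim t(1+|x|)^{3/4},\qquad x\in\mathbb C .
\end{equation}
For large $t$, let $\ln B$ be the branch on $\Im x\ge0$ that equals $\im\pi tn_++\O(t^{-1})$ for $|x|\ge\delta$. Put
\[
M(x)=\frac{\ln B-(\ln B)^*}{2\pi\im}.
\]
On $\mathbb R$ this is $\frac1\pi\arg B$. It decreases from $+\infty$ to $-\infty$, depends continuously on $a$, and satisfies $M(1)=\O(t^{-1})$. Near every real $x\ne0$,
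\begin{equation}\label{Mexp}
M\sim t\,n+t^{-1}\mathcal Dn+\dots
\end{equation}

\subsection{Location of the zeros}

\begin{prop}\label{zeros}
Let $t$ be large. Then $M(x_i)=\nu_i$ for all $i\ge0$. The zeros of $C$ are real and coincide, with multiplicity, with the poles of $\Gamma_a(M(x))$ on $\mathbb R$. If $x^*$ is the smallest zero, then $x^*>x_0$ and $C$ decreases from $+\infty$ to $0$ on $(-\infty,x^*)$.
\end{prop}

\begin{proof}
By \eqref{HB}, the function $\e^{-\im\pi a/2}B+\e^{\im\pi a/2}B^*$ has only real zeros. On $\mathbb R$ it equals $2|B|\cos\pi(M-\frac a2)$. Since $M'<0$, its zeros are simple. They are the points $z_k$, $k\in\mathbb Z$, with $M(z_k)=k+\frac{1+a}2$. By Lemma \ref{fact}, each $z_k$ is a zero of exactly one of the two factors on the right-hand side.

In the Airy case, and in the Bessel case with $a=\frac12$, we have $z_k<1$ exactly when $k\ge0$, because $M(1)=\O(t^{-1})$. By Lemma \ref{sep}, $W(z_k)=0$ exactly when $k\ge0$.

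For general $a$, note that $z_k$ depends continuously on $a$ in a bounded interval. The conditions $W(z_k)=0$ and $C_{-a}(z_k)=0$ split this interval into two disjoint closed sets, so one set is empty. Hence for all $a$ in the interval, $W$ vanishes at the $z_k$ with $k\ge0$, and $C_{-a}$ vanishes where $M+\frac{1-a}2\in\mathbb Z_{\le0}$. Replacing $a$ by $-a$ locates the zeros of $C_a$. This proves the first two claims.

For $a>-1$ we have $M(x^*)=\frac{|a|-1}2<\nu_0$, so $x^*>x_0$. By \eqref{crude}, $C$ has order less than one. It is thus a constant times a product of factors $z-x$, suitably normalized, with $z\ge x^*$. Proposition \ref{wkb}(1) shows that $C\to+\infty$ as $x\to-\infty$, and the last claim follows.
\end{proof}

Put $\mu(x)=-\ln C(x)$. This function increases from $-\infty$ to $+\infty$ on $(-\infty,x^*)$. So we may write $M=\mathcal M(\mu)$, with a decreasing function $\mathcal M:\mathbb R\to(\frac{|a|-1}2,\infty)$. Lemma \ref{modulus} and Proposition \ref{zeros} give the exact quantization rule
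\begin{equation}\label{count}
\mu_i=\mu(x_i),\qquad \mathcal M(\mu_i)=\nu_i,\qquad i\ge0 .
\end{equation}

\subsection{Continuation of asymptotic expansions}
The following elementary lemma carries expansions into regions where the WKB construction is not available.

\begin{lem}\label{prop}
Let $f_t$, $t\ge t_0$, be holomorphic in a domain $\Omega$, and suppose $\Re f_t\ge-\O(t^2)$ on compact subsets. If $f_t\sim\sum_{j\ge-1}g_jt^{-j}$ on some disc in $\Omega$, then the $g_j$ extend holomorphically to $\Omega$, and the expansion holds locally uniformly in $\Omega$.
\end{lem}

\begin{proof}
By the Borel--Carath\'eodory inequality, $f_t=\O(t^2)$ on compact subsets. We divide by $t^2$ and argue along chains of discs. It then suffices to treat the case where $|f_t|\le1$ for $|z|\le1$ and $f_t\sim\sum_{j\ge0}g_jt^{-j}$ for $|z|\le\delta<1$.

Let $g_{j,k}$ be the $k$-th Taylor coefficient of $g_j$. For every $l$, Cauchy's estimates give
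\[
\Big|\sum_{j<l}g_{j,k}t^{-j}\Big|\le1+c_l\,t^{-l}\delta^{-k}.
\]
Apply this at $t=T,2T,\dots,lT$ with $T=t_0\delta^{-k/l}$, and invert the Vandermonde matrix. We get $|g_{j,k}|\le c_l'\,\delta^{-kj/l}$. As $l$ is arbitrary, $g_j$ is holomorphic for $|z|<1$.

The remainder $f_t-\sum_{j<l}g_jt^{-j}$ is bounded on compact subsets of the unit disc, and it is $\O(t^{-l})$ for $|z|\le\delta$. By the three circles theorem it is $\O(t^{-\epsilon l})$ on any given compact subset, with $\epsilon$ independent of $l$.
\end{proof}

Let $\mathsf N=n\circ m^{-1}$ and $\mathsf M=m\circ n^{-1}$. Define $\mathsf N_1$ and $\mathsf M_1$ by
\[
\mathsf N_1(m(x))\,m'(x)=\frac1{12x}+\frac\beta{1-x}=-\mathsf M_1(n(x))\,n'(x).
\]
Then $h_0(z)=\mathsf M(z)-dz(\ln z-1)$ and $h_1(z)=\mathsf M_1(z)-\beta/z$. Similarly, put
\[
U_0(\varkappa)=\mathsf N(\varkappa)-\frac\varkappa{2\pi^2}\Big(\ln\frac{|\varkappa|}{2\pi}-1\Big),\qquad U_1(\varkappa)=\mathsf N_1(\varkappa)-\frac1{12\varkappa},\qquad V(\mu)=\mathcal M(\mu)-\frac{\vartheta(\mu)}\pi .
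\]
By \eqref{logs}, $U_0$ and $U_1$ are real analytic on $(-\infty,\varkappa_*)$. We continue $\vartheta$ as $\frac1{2\im}\big(\ln\Gamma(\frac12+\frac{\im\mu}{2\pi})-\ln\Gamma(\frac12-\frac{\im\mu}{2\pi})\big)$. For $|\arg z|\le\frac\pi4$ and $|\arg(\pm\mu)|\le\frac\pi4$, Stirling's series begins with
\begin{equation}\label{stir}
\ln\Gamma_a(z)=dz(\ln z-1)+\frac\beta z+\O(z^{-2}),\qquad \mathcal R(\mu)=\frac1{12\mu}+\O(\mu^{-3}).
\end{equation}

\begin{prop}\label{unif}
\begin{enumerate}
\item Locally uniformly in $\mathbb C\setminus[1,\infty)$, we have $\mu\sim tm+t^{-1}\mathcal Dm+\dots$
\item The functions $h_0,h_1$ are analytic at $0$, and for some $\epsilon>0$,
\[
\mu=\ln\Gamma_a(M)-dM\ln t+t\,h_0(M/t)+t^{-1}h_1(M/t)+\O(t^{-2}).
\]
This holds for complex $|M|\le\epsilon t$ with $\Re M>\frac{|a|-1}2$, and for real $\epsilon t\le M\le(n_*-\delta)t$.
\item For $\mu/t$ in a fixed complex neighborhood of any compact subset of $(-\infty,\varkappa_*)$, the function $V$ is holomorphic and
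\begin{equation}\label{Vexp}
V(\mu)=-\frac{\mu\ln t}{2\pi^2}+t\,U_0(\mu/t)+t^{-1}U_1(\mu/t)+\O(t^{-2}).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{logs}, $n_+-n_-=\im m/\pi$ near $x=-1$. Proposition \ref{wkb} thus gives $\ln(BB^*)\sim-tm-t^{-1}\mathcal Dm+\dots$ there. Since $\Re m<0$, the difference between this and $\ln C$ is exponentially small. By Proposition \ref{zeros} and \eqref{Mexp}, the zeros of $C$ lie in $(1-\delta,\infty)$ for large $t$. So $\mu$ is holomorphic off this half-line, and $\Re\mu\ge-\O(t)$ locally by \eqref{crude}. Lemma \ref{prop} applies.

We can now eliminate $x$ between (1) and \eqref{Mexp}. By the differential equation for $m$ and $n$, \eqref{leg} and \eqref{alpha},
\[
m'\mathcal Dn-n'\mathcal Dm=\alpha\,(m'n''-n'm'')=\frac1{12x}+\frac\beta{1-x}.
\]
Hence, near every real $x<1$ with $x\ne0$,
\begin{equation}\label{elim}
M\sim t\,\mathsf N(\mu/t)+t^{-1}\mathsf N_1(\mu/t)+\dots,\qquad \mu\sim t\,\mathsf M(M/t)+t^{-1}\mathsf M_1(M/t)+\dots
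\end{equation}
Together with \eqref{stir}, this proves (2) away from $x=1$ and (3) away from $x=0$.

(2) By \eqref{Mexp}, $z=M/t$ is a conformal coordinate near $x=1$ on a fixed disc $|z|<3\epsilon$. It is real only for real $x$. By Proposition \ref{zeros}, $C\,\Gamma_a(M)$ is holomorphic and zero-free on this disc. Put
\[
f_t(z)=-\ln\big(C\,\Gamma_a(tz)\big)+d\,tz\ln t,
\]
with the branch that is real for large positive $tz$. Choose a circle $|z|=\mathrm{const}\in(2\epsilon,\frac52\epsilon)$ on which $tz$ stays at distance at least $\frac14$ from the poles of $\Gamma_a$. On it, $-\Re f_t\le\O(t\ln t)$ by \eqref{crude} and Stirling's formula. The maximum principle gives the same bound inside. Near $z=\epsilon$, \eqref{elim} and Stirling's series give $f_t\sim th_0+t^{-1}h_1+\dots$ Now apply Lemma \ref{prop}.

(3) By (1), $\varkappa=\mu/t$ is a conformal coordinate near $x=0$ on a fixed disc $|\varkappa|\le\epsilon$. It preserves the upper half-plane. The function
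\[
E=(2\pi)^{-1/2}\,\e^{\mu/4}\,\Gamma\Big(\frac12-\frac{\im\mu}{2\pi}\Big)B
\]
is holomorphic and zero-free on the closed upper half-disc. On the diameter, $|B|^2=1+\e^{-\mu}$ and $|\Gamma(\frac12-\frac{\im\mu}{2\pi})|^2=\pi/\cosh\frac\mu2$. So $|E|=1$ and $\ln E=\im\pi V$ there. By Schwarz reflection, $V$ is holomorphic on the whole disc. Proposition \ref{wkb}(1) gives $V=\O(t\ln t)$ on the boundary circle, hence also inside. Near $\varkappa=\epsilon/2$, the function $V+\frac{\mu\ln t}{2\pi^2}$ has the complete expansion $tU_0+t^{-1}U_1+\dots$ Lemma \ref{prop} finishes the proof.
\end{proof}

\section{Asymptotics for eigenvalues and proof of Theorem \ref{product}}\label{s4}

For $x\le-1$, Proposition \ref{wkb}(1) and $n_+-n_-=\im m/\pi$ give
\begin{equation}\label{far}
\mu(x)=t\,m(x)+\O(t^{-1}|x|^{-1/4}),\qquad M(x)=t\,n(x)+\O(t^{-1}|x|^{-1/4}).
\end{equation}
With \eqref{infty} and monotonicity, this yields $\mathcal M(\mu)=\O(t+|\mu|)$ on $\mathbb R$. By \eqref{count}, the same bound holds for $\#\{i:\mu_i>\mu\}$. Hence
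\begin{equation}\label{tail}
\sum_{i:\ \mu_i\le y}\e^{\mu_i}\lesssim(t+|y|)\,\e^y,\qquad y\in\mathbb R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{eig}]
Part (1) is Proposition \ref{unif}(2) at $M=\nu_i$.

For part (2), let $\Xi(\mu)=t\mathsf N(\mu/t)+\mathcal R(\mu)$ for $\mu<\varkappa_*t$. By \eqref{stir}, $\mathcal R'<0$ for $|\mu|$ larger than some constant, so $\Xi'\le\mathsf N'(\mu/t)<0$ there. For bounded $\mu$ we have $\Xi'=-\frac{\ln t}{2\pi^2}+\O(1)$. Thus $\Xi$ decreases from $+\infty$ to $\O(t^{-1})$, and $y_i$ exists and is unique.

If $x_i\ge-1$ and $\nu_i\ge\delta t$, then $\mu_i/t$ lies in a compact subset of $(-\infty,\varkappa_*)$. There $\Xi'\le-\epsilon$, and \eqref{Vexp} gives $\Xi(\mu_i)=\nu_i+\O(t^{-1})$. The claim follows in this case.

If $x_i<-1$, then \eqref{far}, \eqref{stir} and \eqref{infty} give $\Xi(tm(x_i))=\nu_i+\O(t^{-1}|x_i|^{-1/4})$. Within distance $1$ of $tm(x_i)$ we have $|\Xi'|\gtrsim1/\ln(2+|x_i|)$, again by \eqref{infty}. So $tm(y_i)=tm(x_i)+\O(t^{-1})=\mu_i+\O(t^{-1})$.
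\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We have the exact formula
\begin{equation}\label{ratio}
\frac{D(J;\gamma)}{D(J;1)}=\prod_{i\ge0}\big(1+\e^{\mu_i-v}\big).
\end{equation}
There are $\O(t)$ indices with $\nu_i\le tn(x_\delta)$. For each of them, replacing $\mu_i$ by $\widehat\mu_i$ changes the logarithm of the factor by $\O(t^{-2})$. All other indices have $\mu_i\le\frac12\delta t+\O(1)$, by \eqref{elim} and monotonicity. By \eqref{tail}, they contribute $\O(t\,\e^{-\delta t/2})$ to the logarithm of \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stokes}]
From \eqref{hdef} and \eqref{logs} we get $h_0(0)=\varkappa_*$ and $h_0'(0)=-d\ln\omega$. So Theorem \ref{eig}(1) gives, for $\nu_i\le\epsilon t$,
\[
\mu_i=\ln\Lambda_i+\O\big((i+1)^2t^{-1}\big),\qquad \mu_{i+1}-\mu_i=d\ln\frac{i+1}t+\O(1).
\]
For small $\epsilon$ the second expression is at most $-1$. By \eqref{tail}, the sum of $\e^{\mu_i}$ over $\nu_i>\epsilon t$ is $\O(t\,\e^{t\mathsf M(\epsilon)})$. This is negligible compared with $\e^{\mu_p}=\e^{\varkappa_*t-o(t)}$. Hence $\sum_{i\ge p}\e^{\mu_i}\lesssim\Lambda_p$, and the formula follows from \eqref{ratio}. In the setting of Theorem \ref{old}, $\Lambda_p\e^{-v}\lesssim t^{-d(p+1/2-\chi)}\le t^{-1}$.
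\end{proof}

\section{Extraction of large gap asymptotics}\label{s5}

We now prove Theorem \ref{main}, and may assume $x\ne0$. Put
\[
R=t(1-x),\qquad \ell=F(x),\qquad b=\frac v{2\pi}.
\]
In this section, $x_0$ denotes a point between $0$ and $x$. We write $\mu_0=tm(x_0)$, $R_0=t(1-x_0)$ and $\ell_0=F(x_0)$. The Taylor coefficients of $F$ are positive and decreasing, so $F$ increases and $(1-x)F(x)$ decreases on $[0,1)$. Therefore
\[
R_0\ge\ln^2t,\qquad 1\lesssim\ell_0\lesssim\ell,\qquad R_0\ell_0\gtrsim R\ell .
\]

\subsection{An exact formula}
Let $\sigma(\mu)=(1+\e^{-\mu})^{-1}$ and $\sigma_v(\mu)=\sigma(\mu)-\sigma(\mu-v)$. Then $\ln(1-\gamma\lambda_i)=-\int_{-\infty}^{\mu_i}\sigma_v\,\d\mu$. Put $N=\mathcal M-\frac a2$ and $Z=\e^{2\pi\im N}$. By \eqref{count}, for almost all real $\mu$,
\[
\#\{i:\mu_i>\mu\}=\big\lfloor N+\tfrac12\big\rfloor=N-\frac1\pi\Im\ln(1+Z),
\]
with the principal logarithm. Hence
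\begin{equation}\label{split}
\ln D(J;\gamma)=-T_1+T_2,\qquad T_1=\int_{\mathbb R}\sigma_vN\,\d\mu,\qquad T_2=\frac1\pi\int_{\mathbb R}\sigma_v\,\Im\ln(1+Z)\,\d\mu .
\end{equation}
We need a form of \eqref{Vexp} that stays uniform as $x_0\uparrow1$.

\begin{lem}\label{disc}
The function $V$ is holomorphic for $|\mu-\mu_0|\le\epsilon R_0\ell_0$, and \eqref{Vexp} holds there with error $\O(R_0^{-2}\ell_0^{-1})$. On the same disc,
\[
t^{-1}U_0''(\mu/t)=\O(R_0^{-1}\ell_0^{-3}),\qquad t^{-1}U_1(\mu/t)=\O(R_0^{-1}\ell_0^{-1}).
\]
\end{lem}

\begin{proof}
By Proposition \ref{unif}(3), we may assume that $x_0$ is close to $1$, so that $\ell_0$ is large. Let $\nu=tn(x_0)\asymp R_0$. For $|M-\nu|\le\nu/2$, Proposition \ref{unif}(2) and \eqref{stir} give
\[
\mu=\Phi(M)+\Phi_1(M)+\O(R_0^{-2}),\qquad \Phi(M)=t\,\mathsf M(M/t),\qquad\Phi_1(M)=t^{-1}\mathsf M_1(M/t).
\]
Since $h_0$ and $h_1$ are analytic at $0$, on this disc
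\[
\Phi'=\Phi'(\nu)+\O(1),\qquad |\Phi'(\nu)|\asymp\ell_0,\qquad \Phi''=\O(R_0^{-1}),\qquad \Phi_1=\O(R_0^{-1}).
\]
So both $\Phi$ and $\mu$ are univalent on $|M-\nu|\le\nu/4$, and both images contain a disc $|\mu-\mu_0|\le\epsilon R_0\ell_0$. For $\mu$ in this disc, Taylor's formula at $M_1=\Phi^{-1}(\mu)=t\mathsf N(\mu/t)$ gives
\[
\mathcal M(\mu)=M_1-\frac{\Phi_1(M_1)}{\Phi'(M_1)}+\O(R_0^{-2}\ell_0^{-1}).
\]
At $M_1$ we have $-\Phi_1/\Phi'=t^{-1}\mathsf N_1(\mu/t)$ and $-\Phi''/(\Phi')^3=t^{-1}\mathsf N''(\mu/t)$. All claims now follow from \eqref{stir}.
\end{proof}

\subsection{The smooth part}
We have $\sigma_v(\mu)=\int_0^v\sigma'(\mu-\mu_0)\,\d\mu_0$. Here $\sigma'$ is an even probability density with variance $\pi^2/3$ and exponential tails. Thus
\[
T_1=-\frac{av}2+\frac1\pi\int_0^v(\sigma'*\vartheta)\,\d\mu_0+\int_0^v(\sigma'*V)\,\d\mu_0 .
\]
For $\Re z\ge0$ we have
\begin{equation}\label{barnes}
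\int_{\mathbb R}\sigma'(\eta)\ln\Gamma\Big(\frac12+z+\frac{\im\eta}{2\pi}\Big)\d\eta=\frac{G'(1+z)}{G(1+z)}.
\end{equation}
Indeed, $\int\sigma'(\eta)\e^{-\im y\eta/2\pi}\d\eta=\frac{y/2}{\sinh(y/2)}$. Hence for $\Re z>0$ both sides of \eqref{barnes} have the second derivative $\int_0^\infty\big(\frac{y/2}{\sinh(y/2)}\big)^2\e^{-zy}\,\d y$. Both sides also equal $z\ln z-z+\frac12\ln2\pi+o(1)$ as $z\to+\infty$. Taking imaginary parts in \eqref{barnes} at $z=\im\mu_0/2\pi$ and integrating, we find
\[
\frac1\pi\int_0^v(\sigma'*\vartheta)\,\d\mu_0=-\ln|G(1+\im b)|^2 .
\]

Next, Lemma \ref{disc} and Cauchy's estimates give $V^{(4)}=\O(R_0^{-3}\ell_0^{-5})$ for $|\mu-\mu_0|\le\frac12\epsilon R_0\ell_0$. The rest of the real line contributes $\O(t^{-3})$ to the convolution, since $R_0\ge\ln^2t$ and $V$ grows at most polynomially in $t$ and $\mu$. Taylor's formula therefore gives
\[
(\sigma'*V)(\mu_0)=-\frac{\mu_0\ln t}{2\pi^2}+tU_0+\frac1t\Big(U_1+\frac{\pi^2}6U_0''\Big)+\O(R_0^{-2}\ell_0^{-1}),
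\]
with $U_0$, $U_0''$ and $U_1$ evaluated at $\mu_0/t$. As $\d\mu_0=\pi\varrho\,t\ell_0\,\d x_0$, the error integrates to $\O(R^{-1})$.

The main terms can be integrated explicitly. Write $m=m(x)$ and $n=n(x)$. By \eqref{leg},
\[
\int_0^v\Big(tU_0-\frac{\mu_0\ln t}{2\pi^2}\Big)\d\mu_0=\frac{tvn}2+\frac{\varrho\,t^2x}{4(1-\varrho)}-b^2\Big(\ln|b|-\frac32\Big).
\]
By the definition of $\mathsf N_1$, and since $U_0'(m)=\frac1{2\pi^2}\ln\frac{2\pi q}{|m|}$,
\[
\int_0^mU_1\,\d\varkappa=\frac1{12}\ln\frac{\pi\varrho x}m-\beta\ln(1-x),\qquad
\frac{\pi^2}6\int_0^mU_0''\,\d\varkappa=\frac1{12}\ln\frac{\pi\varrho\,q}{q_0|m|}.
\]
Altogether,
\begin{equation}\label{T1}
T_1=\frac{\varrho\,t^2x}{4(1-\varrho)}+\frac v2(tn-a)-\ln\mathcal G(b)-\frac16\ln\frac m{\pi\varrho x}-\beta\ln(1-x)+\frac1{12}\ln\frac q{q_0|x|}+\O(R^{-1}).
\end{equation}

\subsection{The oscillatory part}
Let $L$ be the least multiple of $2\pi$ exceeding $c_0\ell\ln t$, where $c_0$ is a large constant. Consider the rectangle
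\[
\mathcal Q=\big\{\mu:\ \min(0,v)-L\le\Re\mu\le\max(0,v)+L,\quad 0\le\eta:=-\Im\mu\le L\big\}.
\]
Since $L=o(R\ell)$, it is covered by the discs of Lemma \ref{disc}. So
\[
Z=\e^{-\im\pi a}\,\e^{2\pi\im V}\,\frac{\Gamma(\frac12+\frac{\im\mu}{2\pi})}{\Gamma(\frac12-\frac{\im\mu}{2\pi})}
\]
is holomorphic on $\mathcal Q$. It vanishes at the points $-\im\eta_k$, where $\eta_k=(2k+1)\pi$.

We bound $Z$ in two regions. First let $|\mu|\le2\delta t$ with $\delta$ small, so that $V'=-\frac{\ln t}{2\pi^2}+\O(1)$ by \eqref{Vexp}. We claim that
\begin{equation}\label{Z1}
|Z(\mu)|\le\big(c_1(1+|\mu|)/t\big)^{\eta/\pi},
\end{equation}
with $c_1$ independent of $\delta$. For $\eta\le1$, integrate $N'=-\frac1{2\pi^2}\ln\frac t{1+|\mu|}+\O(1)$ downwards from the real axis. For $\eta\ge1$, put $z=\im\mu/2\pi$. The reflection formula and Stirling's formula give
\[
\Big|\frac{\Gamma(\frac12+z)}{\Gamma(\frac12-z)}\Big|=\frac{|\cos\pi z|}\pi\,\big|\Gamma(\tfrac12+z)\big|^2\lesssim(1+|z|)^{2\Re z},
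\]
and \eqref{Z1} follows. We fix $\delta$ small in terms of $c_1$ and of the constant $c_2$ below.

Second, let $|\mu_0|\ge\delta t$ and $|\mu-\mu_0|\le2L$. Lemma \ref{disc}, \eqref{stir} and Cauchy's estimates give
\begin{equation}\label{lin}
\mathcal M(\mu)=t\,n(x_0)+\mathsf N'(\mu_0/t)(\mu-\mu_0)+\O\Big(\frac1{R_0\ell_0}+\frac{|\mu-\mu_0|^2}{R_0\ell_0^3}\Big),
\end{equation}
and $N'(\mu)=\mathsf N'(\mu_0/t)(1+o(1))$. Here $\mathsf N'(\mu_0/t)\le-\epsilon/\ell$. Together with \eqref{Z1}, this shows that
\begin{equation}\label{Z2}
|Z(\mu)|\le\e^{-\epsilon\eta/\ell},\qquad\mu\in\mathcal Q .
\end{equation}

Thus $\ln(1+Z)$ is holomorphic inside $\mathcal Q$, with only logarithmic singularities on the top side. We push the top side of the integral $T_2$ onto the other three sides. The real tails and the vertical sides contribute $\O(\ell\,\e^{-L})$. On the bottom side $|\sigma_v|\le1$, so its contribution is $\O(t\,\e^{-\epsilon L/\ell})$. Both are $\O(t^{-1})$ for large $c_0$.

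The poles $-\im\eta_k$ of $\sigma(\mu)$ contribute nothing, because $Z$ vanishes there. The poles of $\sigma(\mu-v)$ give
\[
T_2=2\sum_{\eta_k<L}\ln|1+Z_k|+\O(t^{-1}),\qquad Z_k=Z(v-\im\eta_k).
\]
Since $\ln q=2\pi^2\mathsf N'(v/t)$, linearizing $N$ at $v$ replaces $Z_k$ by
\[
Z_k^0=\e^{2\pi\im(tn-a/2)}q^{2k+1}.
\]
We estimate the resulting error in two cases.

\emph{Case $|v|\ge\delta t$.} Both $|Z_k|$ and $|Z_k^0|$ are at most $\e^{-\epsilon\eta_k/\ell}$. On $\Re z\le-y<0$, the derivative of $\ln(1+\e^z)$ is at most $(\e^y-1)^{-1}$ in modulus. So by \eqref{lin} the total error is bounded by a constant times
\[
\sum_{k\ge0}\Big(\frac1{R\ell}+\frac{\eta_k^2}{R\ell^3}\Big)\frac1{\e^{\epsilon\eta_k/\ell}-1}\lesssim\frac{\ell}R .
\]

\emph{Case $|v|<\delta t$.} Now $q\lesssim|v|/t$. By \eqref{Z1}, both $|Z_k|$ and $|Z_k^0|$ are at most $(c_2\max(|v|,\eta_k)/t)^{2k+1}$, with $c_2$ independent of $\delta$. The terms with $|v|/2\le\eta_k<L$ therefore contribute $\O(t^{-1})$.

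Suppose $\eta_k<|v|/2$. On $|\mu-v|\le|v|/2$, \eqref{Vexp} and \eqref{stir} give $\mathcal M=t\mathsf N(\mu/t)+\O(|v|^{-1})$. Also $t^{-1}\mathsf N''(\mu/t)=\O(|v|^{-1})$ there. Hence
\[
|Z_k-Z_k^0|\lesssim\frac{\eta_k^2}{|v|}\Big(\frac{c_2|v|}t\Big)^{2k+1}.
\]
For $c_2\delta\le\frac12$ these terms also sum to $\O(t^{-1})$.

In both cases the $Z_k^0$ with $\eta_k>L$ contribute $\O(\ell\,\e^{-\epsilon L/\ell})=\O(t^{-1})$. Jacobi's triple product now gives
\begin{equation}\label{T2}
T_2=\ln\theta\Big(tn-\frac a2;q\Big)-\sum_{k\ge1}\ln(1-q^{2k})+\O\Big(\frac\ell R\Big).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
For $0<x<1$ we have $q=\exp\big[-\frac\pi{\sin\pi\varrho}\frac{F(1-x)}{F(x)}\big]$, and
\begin{equation}\label{eta}
\prod_{k\ge1}(1-q^{2k})=\Big(\frac{q_0|x|}q\Big)^{\frac1{12}}(1-x)^{\frac d{24}}\sqrt{F(x)} .
\end{equation}
For $\varrho=\frac12$ this is Jacobi's classical evaluation. For $\varrho=\frac14$ it is Ramanujan's analogue in signature four, proved in \cite{BBG}. Both sides are real analytic on $(-\infty,1)$, so \eqref{eta} also holds for $x<0$.

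Insert \eqref{T1}, \eqref{T2} and \eqref{eta} into \eqref{split}. The terms containing $\ln(q/q_0|x|)$ cancel, and we obtain \eqref{mainf}.\qed

\end{document}
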